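\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,times}
\usepackage{ytableau}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\glMN}{\mathfrak{gl}_{m|n}}
\newcommand{\YglMN}{\mathrm Y(\mathfrak{gl}_{m|n})}
\newcommand{\Y}{\mathrm Y}
\newcommand{\fkS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\bc}{\mathbf c}
\newcommand{\bw}{\mathbf w}
\newcommand{\la}{\lambda}
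\newcommand{\End}{\mathrm{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\lle}{\leqslant}
\newcommand{\gge}{\geqslant}

\begin{document}

\title[Koszul complex and quantum Berezinian]{Koszul complex and quantum Berezinian for super Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lu and Mukhin which expresses the quantum Berezinian of $\YglMN$ as a fraction of difference operators of orders $m$ and $n$ with explicit coefficients. The formula is the Euler characteristic of an exact sequence of Koszul type, and exactness is read off from the Pieri rule and Young's orthogonal form.

The proof uses no $q$-characters, Jacobi-Trudi identity, or Harish-Chandra map, and it does not assume the existence of a universal R-matrix.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the difference operator $\fD=\mathrm{Ber}(1-q\,T(u)\tau)$ attached to the super Yangian $\YglMN$, see \cite{Naz91,MR14}. Its coefficients are the commuting transfer matrices of the XXX spin chain which correspond to exterior powers of the vector representation. For $n=0$ the operator has order $m$, while for $n>0$ it is an infinite series.

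Solutions of the Bethe ansatz equations produce fractions of scalar difference operators of orders $m$ and $n$, see \cite{HLM19}, and this suggests that $\fD$ is such a fraction too. Lu and Mukhin proved that it is, first for $\gl_{1|1}$ in \cite{LM21a} and then in general in \cite[Theorem 5.12]{LM21}. The coefficients are the transfer matrices of the diagrams in Figure \ref{fig}, divided by that of the $m\times n$ rectangle. The corresponding statement for a supermatrix with supercommuting entries is due to Khudaverdian and Voronov \cite{KhV05}.

\begin{figure}[ht]
\centering
\ytableausetup{boxsize=1em,aligntableaux=top}
$\ydiagram{1+4,5,5}\qquad\qquad\qquad\ydiagram{4,4,4,2}$
\caption{The diagrams $\Xi^+/(1^{m-i})$ and $\Upsilon_i^+$ for $m=3$, $n=4$, $i=2$.}\label{fig}
\end{figure}

The proof in \cite{LM21}, the only one known to us for general $m$ and $n$, expands a Jacobi-Trudi determinant of transfer matrices, cf. \cite{Che87,Tsu97,KV08}. Most of the work goes into that determinant formula. It requires the coproduct of the Gauss generators, the injectivity of the $q$-character homomorphism, Gelfand-Tsetlin bases of skew representations, and the lattice path method. A Harish-Chandra map is then used to see that the denominator is not zero.

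\medskip

We replace all of this with one exact sequence of Yangian modules. Up to shifts of the spectral parameter it reads
\[
0\to L(\Xi^+/(1^{m-k}))\to L(\Upsilon_0^+)\otimes\Lambda_k\to L(\Upsilon_1^+)\otimes\Lambda_{k-1}\to\cdots\to L(\Upsilon_n^+)\otimes\Lambda_{k-n}\to0,
\]
where $\Lambda_j$ is the $j$-th exterior power, see Theorem \ref{thm exact}. The differential moves one tensor factor from the exterior power to the last row of the diagram. It commutes with the Yangian by a one-line computation. Exactness concerns only the symmetric group, and each isotypic component of the complex has at most two nonzero terms. Taking supertraces, we obtain the theorem of Lu and Mukhin, see Theorem \ref{thm ratio}. From \cite{LM21} we take only the definitions and the statement.

The ingredients have a history. As a complex of $\glMN$-modules, our sequence is a dual super version of the Pieri resolutions of Olver \cite{Olv82} and Eisenbud, Fl{\o}ystad, and Weyman \cite{EFW11}, in the form over the exterior algebra given by Sam and Weyman \cite{SW11}. Our exactness argument follows \cite{Olv82,SW11}, and Lemma \ref{lem pieri} is a form of Olver's nonvanishing lemma. Lemma \ref{lem box} is the usual inductive step of the fusion procedure, cf. \cite[Chapter 6]{Mol07}. The link between rotated diagrams and a second evaluation map appears in \cite{Zha18} and \cite[Lemma 3.10]{LM21}. The idea of deriving character identities from resolutions goes back, in the even case, to Cherednik \cite{Che87}. What we add is that this small complex is a complex of Yangian modules whose only cohomology is the required skew representation.

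\medskip

The paper is organized as follows. Section \ref{sec yangian} fixes notation and proves three elementary lemmas. The exact sequence is constructed in Section \ref{sec koszul}, and the theorem is deduced in Section \ref{sec ber}. The two lemmas of Section \ref{sec transfer} serve only to give a meaning to its statement. The first defines transfer matrices without the universal R-matrix, whose existence is presumed in \cite{LM21}. The second shows that the denominator is not a zero divisor.

\section{Super Yangian $\YglMN$}\label{sec yangian}
\subsection{Standard tableaux and polynomial modules}
The ground field is $\C$. Modules are $\Z_2$-graded, homomorphisms are even, and tensor products obey the sign rule. Let $V=\C^{m|n}$, where $m+n>0$. Write $|i|$ for the parity of the $i$-th basis vector, $E_{ij}$ for the matrix units, and $e_{ij}$ for the corresponding elements of $\glMN$. The symmetric group $\fkS_l$ acts on $V^{\otimes l}$, the transposition $(i,j)$ acting by the super flip $P^{(i,j)}$.

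The box $(i,j)$ of a Young diagram has content $j-i$. For a standard tableau $\Omega$, let $c_i(\Omega)$ be the content of the box containing $i$. These numbers determine $\Omega$. Set $\sigma_i=(i,i+1)$ and $X_i=\sum_{j<i}(j,i)$. We use three classical facts.

\emph{Young's orthogonal form}, see \cite{OV96}. The irreducible $\fkS_l$-module $\cS(\nu)$ has a basis $v_\Omega$, labeled by the standard tableaux of shape $\nu$, such that
\begin{equation}\label{eq young}
X_iv_\Omega=c_i(\Omega)v_\Omega,\qquad
\sigma_iv_\Omega=\rho\, v_\Omega+\sqrt{1-\rho^2}\,v_{\sigma_i\Omega},\qquad \rho=\frac1{c_{i+1}(\Omega)-c_i(\Omega)}.
\end{equation}
Here $|\rho|<1$ exactly when $\sigma_i\Omega$ is standard.

\emph{The Pieri rule}, see \cite[I.5]{Mac95}. The Littlewood-Richardson coefficient $c^\nu_{\mu,(1^j)}$ is $1$ if $\nu/\mu$ is a vertical strip of size $j$, that is, has $j$ boxes lying in distinct rows. Otherwise it is $0$. The same holds for $c^\nu_{\mu,(j)}$ and horizontal strips.

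\emph{Schur-Sergeev duality}, see \cite{Ser85,BR87}. As a module over $\glMN$ and $\fkS_l$,
\begin{equation}\label{eq schur}
V^{\otimes l}=\bigoplus_{|\nu|=l,\ \nu_{m+1}\lle n}L(\nu)\otimes\cS(\nu),
\end{equation}
where the $\glMN$-modules $L(\nu)$ are irreducible and pairwise non-isomorphic. We set $L(\nu)=0$ if $\nu_{m+1}>n$.

For $\Omega$ of shape $\nu$, let $V_\Omega=L(\nu)\otimes v_\Omega$. This is a joint eigenspace of $X_1,\dots,X_l$ in $V^{\otimes l}$. Let $E_\Omega$ be the projection onto it along the other joint eigenspaces. If $\Omega$ is a column with $j$ boxes, then $E_\Omega$ is the antisymmetrizer $\mathbb A_j$, and we write $\Lambda_j$ for $V_\Omega$.

\begin{lemma}\label{lem pieri}
Let $|\nu|=l$, and let $\Omega'$ be a standard tableau of shape $\mu$ with $p\lle l$ boxes. Consider the vectors $w=\sum w_\Omega v_\Omega\in\cS(\nu)$, summed over $\Omega$ extending $\Omega'$, such that $\sigma_iw=-w$ for all $i>p$. They form a line if $\nu/\mu$ is a vertical strip, and the zero space otherwise. If $w\ne0$, then all the coordinates $w_\Omega$ are nonzero.
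\end{lemma}
\begin{proof}
These $v_\Omega$ span the $\fkS_{l-p}$-module $\mathrm{Hom}_{\fkS_p}(\cS(\mu),\cS(\nu))$, so the first claim is the Pieri rule. If $i>p$ and $\sigma_i\Omega$ is standard, then \eqref{eq young} gives $(1+\rho)w_\Omega=-\sqrt{1-\rho^2}\,w_{\sigma_i\Omega}$ with $|\rho|<1$. Any two standard fillings of $\nu/\mu$ are joined by a chain of such transpositions. Hence the coordinates vanish simultaneously.
\end{proof}

\subsection{Super Yangian and evaluation modules}
We refer to \cite[Section 1]{Naz20} for the basic properties of $\Y=\YglMN$. It is generated by the coefficients of the series $t_{ij}(u)=\delta_{ij}+\sum_{r\gge1}t_{ij}^{(r)}u^{-r}$. In terms of $T(u)=\sum(-1)^{|i||j|+|j|}E_{ij}\otimes t_{ij}(u)$ and $R(u)=1-P^{(1,2)}/u$, the relations are
\begin{equation}\label{eq rtt}
R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v).
\end{equation}
On a tensor product of modules, $T(u)$ acts by the product of its actions on the factors, taken from left to right.

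For a $\Y$-module $M$, let $M[z]$ and $M^\eta$ be its pullbacks through the automorphisms $T(u)\mapsto T(u+z)$ and $\eta:T(u)\mapsto T(-u-m+n)^{-1}$. Directly from the definitions,
\begin{equation}\label{eq eta}
(M^\eta)^\eta=M,\qquad (M[z])^\eta=M^\eta[-z],\qquad (M\otimes N)^\eta\cong N^\eta\otimes M^\eta.
\end{equation}

For a $\glMN$-module $M$, set $\cQ_M=\sum(-1)^{|i||j|+|i|+|j|}E_{ij}\otimes e_{ij}\in\End(V\otimes M)$. We regard $M$ as a $\Y$-module through the evaluation map. Thus
\begin{equation}\label{eq ev}
T(u)=1+\frac{\cQ_M}{u}\quad\text{on }M,\qquad\qquad T(u)^{-1}=1-\frac{\cQ_M}{u+m-n}\quad\text{on }M^\eta.
\end{equation}
If $M\subset V^{\otimes l}$, then $\cQ_M$ is the restriction of $Q^{(1)}+\dots+Q^{(l)}$, where $Q^{(i)}$ is $\cQ_V$ acting in the auxiliary factor, numbered $0$, and in the $i$-th factor. For $i\ne j$ we have
\begin{equation}\label{eq Q}
Q^{(i)}Q^{(j)}=P^{(i,j)}Q^{(j)}=Q^{(i)}P^{(i,j)},\qquad (Q^{(i)})^2=(m-n)Q^{(i)}.
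\end{equation}
Indeed, $Q^{(i)}$ is the supertranspose of $P^{(0,i)}$ in the factor $0$, so the first two equalities are the transposes of $P^{(0,j)}P^{(0,i)}=P^{(i,j)}P^{(0,j)}=P^{(0,i)}P^{(i,j)}$. The last one follows from $\str 1=m-n$.

\begin{lemma}\label{lem rect}
If $\la$ is a rectangle with $r$ rows and $s$ columns, then $L(\la)=L(\la)^\eta[s-r]$. In particular, $V^\eta=V$ and $\Lambda_j^\eta=\Lambda_j[j-1]$.
\end{lemma}
\begin{proof}
If $\la$ is empty, there is nothing to prove. Otherwise $\la$ has one removable box, of content $s-r$. Hence $X_{rs}$ and its conjugates $\sum_{j\ne i}(i,j)$ act on $\cS(\la)$ by the scalar $s-r$. By \eqref{eq Q}, the operator $\cQ=\cQ_{L(\la)}$ satisfies
\[
\cQ^2=\sum_iQ^{(i)}\Big(m-n+\sum_{j\ne i}P^{(i,j)}\Big)=(m-n+s-r)\cQ.
\]
Therefore $(1+\cQ/u)^{-1}=1-\cQ/(u+m-n+s-r)$.
\end{proof}

Let $M\subset V^{\otimes p}$ be a $\glMN$-submodule. The operator $X=X_{p+1}$ acts on $V^{\otimes p}\otimes V$ as $\sum(-1)^{|j|}e_{ij}\otimes E_{ji}$, so it preserves $M\otimes V$. It is diagonalizable and commutes with $\glMN$.

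\begin{lemma}\label{lem box}
Let $N\subset M\otimes V$ be the eigenspace of $X$ with eigenvalue $c$, regarded as an evaluation module. Then the projection along the other eigenspaces and the inclusion,
\[
M\otimes V[c]\to N\qquad\text{and}\qquad N^\eta\to M^\eta\otimes V[-c],
\]
are homomorphisms of $\Y$-modules.
\end{lemma}
\begin{proof}
Set $Q=Q^{(p+1)}$ and $v=u+m-n$. By \eqref{eq Q}, we have $\cQ_MQ=XQ$ and $Q\cQ_M=QX$. Hence on the first and on the second tensor product, respectively,
\begin{align*}
T(u)&=\Big(1+\frac{\cQ_M}u\Big)\Big(1+\frac Q{u+c}\Big)=1+\frac{\cQ_M+Q}u+\frac{(X-c)Q}{u(u+c)},\\
T(u)^{-1}&=\Big(1-\frac Q{v-c}\Big)\Big(1-\frac{\cQ_M}v\Big)=1-\frac{\cQ_M+Q}v+\frac{Q(X-c)}{v(v-c)}.
\end{align*}
The last term of the first line is killed by the projection, and the last term of the second line vanishes on $N$. What remains is \eqref{eq ev} for $N$.
\end{proof}

For $\bc=(c_1,\dots,c_l)$, write $V[\bc]=V[c_1]\otimes\dots\otimes V[c_l]$. Let $\bc(\Omega)$ be the sequence of contents of $\Omega$. Applying Lemma \ref{lem box} box by box, we obtain homomorphisms
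\begin{equation}\label{eq fusion}
E_\Omega:V[\bc(\Omega)]\twoheadrightarrow V_\Omega,\qquad\qquad V_\Omega^\eta\hookrightarrow V[-\bc(\Omega)].
\end{equation}

\section{Skew representations and Koszul complex}\label{sec koszul}
\subsection{Skew representations}
Let $\mu\subset\la$ be partitions. Choose $m'$ such that $\mu$ has at most $m'$ rows and $\la_{m'+m+1}\lle n$. Let $\widetilde T(u)$ be the action of the Yangian of $\gl_{m'+m|n}=\gl(\C^{m'}\oplus V)$ on its evaluation module labeled by $\la$. The \emph{skew representation} $L(\la/\mu)$ is the space of $\gl_{m'}$-singular vectors of weight $\mu$ in that module, on which $T(u)^{-1}$ acts as the $V$-block of $\widetilde T(u-m')^{-1}$.

This is the definition of \cite[Section 3.1]{LM21}, with the additional indices taken to be even as in Remark 3.7 there. For empty $\mu$ we may take $m'=0$ and get the evaluation module $L(\la)$. By the branching rule \cite{BR87}, the $\glMN$-module $L(\la/\mu)$ is $\bigoplus_\nu L(\nu)^{\oplus c^\la_{\mu\nu}}$.

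We need the following partitions, where $0\lle i\lle m$ and $0\lle j\lle n$:
\[
\Xi=(n^m),\quad \Xi^+=((n+1)^m),\quad \Xi^-=(n^{m+1}),\quad \Upsilon_i^-=((n+1)^i,n^{m-i}),\quad\Upsilon_j^+=(n^m,j).
\]

\begin{proposition}\label{prop skew}
We have isomorphisms of $\Y$-modules
\[
L(\Xi^+/(1^{m-i}))\cong L(\Upsilon_i^-)^\eta[n-m+1],\qquad L(\Xi^-/(n-j))\cong L(\Upsilon_j^+)^\eta[n-m-1].
\]
\end{proposition}
\begin{proof}
Let $\la$ be a rectangle with $r$ rows and $s$ columns. Lemma \ref{lem rect} for $\gl_{m'+m|n}$ gives
\[
\widetilde T(u-m')^{-1}=1-\frac{\widetilde\cQ}{u+m-n+s-r}.
\]
Taking the $V$-block, we see that $L(\la/\mu)=M^\eta[s-r]$, where $M$ is the underlying $\glMN$-module. The Pieri rule identifies $M$. The only way to remove a vertical strip of size $m-i$ from $\Xi^+$ leaves $\Upsilon_i^-$, and the only way to remove a horizontal strip of size $n-j$ from $\Xi^-$ leaves $\Upsilon_j^+$.
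\end{proof}

\subsection{Koszul complex}
Fix $k\gge0$. Define $\Y$-modules
\[
C_a=L(\Upsilon_a^+)\otimes\Lambda_{k-a}^\eta[a-m],\quad 0\lle a\lle\min(k,n),\qquad\quad
K=\begin{cases}L(\Upsilon_k^-)^\eta[n-m],&k\lle m,\\0,&k>m.\end{cases}
\]

\begin{theorem}\label{thm exact}
There is an exact sequence of $\Y$-modules
\[
0\to K\to C_0\to C_1\to\dots\to C_{\min(k,n)}\to0.
\]
\end{theorem}
\begin{proof}
Let $\Omega_a$ be the tableau of shape $\Upsilon_a^+$ filled row by row, and realize $L(\Upsilon_a^+)$ as $V_{\Omega_a}$. Then every $C_a$ is a subspace of $V^{\otimes(mn+k)}$.

\emph{The differential.} By \eqref{eq fusion}, $\Lambda_j^\eta$ is a submodule of $V[0,1,\dots,j-1]$, and hence of $V\otimes\Lambda_{j-1}^\eta[1]$. The tableau $\Omega_{a+1}$ is $\Omega_a$ with one more box, of content $a-m$. So Lemma \ref{lem box} gives a homomorphism
\[
d:\ C_a\hookrightarrow V_{\Omega_a}\otimes V[a-m]\otimes\Lambda_{k-a-1}^\eta[a+1-m]\to V_{\Omega_{a+1}}\otimes\Lambda_{k-a-1}^\eta[a+1-m]=C_{a+1}.
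\]

\emph{Exactness.} By \eqref{eq schur}, we have $C_a=\bigoplus_\nu L(\nu)\otimes C_a^\nu$, where $C_a^\nu\subset\cS(\nu)$ is the space described in Lemma \ref{lem pieri} for $\Omega'=\Omega_a$. On $C_a^\nu$, the map $d$ erases the coordinates $w_\Omega$ for which $\Omega$ does not extend $\Omega_{a+1}$.

Fix $\nu$ and set $r=\nu_{m+1}$. Note that $r\lle n$ by \eqref{eq schur}. The space $C_a^\nu$ is a line if $\nu/\Upsilon_a^+$ is a vertical strip, and is zero otherwise. Looking at row $m+1$, we see that it is zero unless $a=r-1$ or $a=r$. In particular, $d^2=0$.

Suppose that $r\gge1$. Then $\nu/\Upsilon_{r-1}^+$ is a vertical strip if and only if $\nu/\Upsilon_r^+$ is one. In that case some standard tableau of shape $\nu$ extends $\Omega_r$. By Lemma \ref{lem pieri} the corresponding coordinate is nonzero, so $d:C_{r-1}^\nu\to C_r^\nu$ is an isomorphism of lines. Thus $\nu$ contributes no cohomology.

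Suppose that $r=0$. Then only $C_0^\nu$ can be nonzero. Since $\nu$ has at most $m$ rows, this happens exactly when $k\lle m$ and $\nu=\Upsilon_k^-$.

\emph{The kernel.} It remains to identify the kernel of $d$ in $C_0$ when $k\lle m$. By the above, it is $V_\Omega$, where $\Omega$ is the unique standard tableau of shape $\Upsilon_k^-$ extending $\Omega_0$. The added boxes have contents $n,n-1,\dots,n-k+1$. Lemma \ref{lem rect} gives $V_{\Omega_0}=V_{\Omega_0}^\eta[n-m]$, so $C_0$ is a submodule of
\[
V_{\Omega_0}\otimes V[-m,\dots,k-1-m]=\big(V_{\Omega_0}^\eta\otimes V[-n,\dots,k-1-n]\big)[n-m].
\]
By $k$ applications of Lemma \ref{lem box}, the subspace $V_\Omega$ of this module is $V_\Omega^\eta[n-m]\cong K$.
\end{proof}

\begin{eg}
Let $m=n=1$. For $k=1$ we get the familiar sequence $0\to L((2))[-1]\to V\otimes V[-1]\to\Lambda_2\to0$. For $k\gge2$ we get an isomorphism $V\otimes\Lambda_k[k-2]\cong\Lambda_2\otimes\Lambda_{k-1}[k-2]$.
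\end{eg}

\section{Quantum Berezinian and transfer matrices}\label{sec ber}
\subsection{Transfer matrices}\label{sec transfer}
Set $T[\bc](u)=T_1(u+c_1)\cdots T_l(u+c_l)\in\End(V^{\otimes l})\otimes\Y[[u^{-1}]]$. The next lemma collects the usual properties of transfer matrices. A reader who accepts the universal R-matrix may skip its proof.

\begin{lemma}\label{lem transfer}
The operator $T[\bc](u)$ preserves every submodule of $V[\bc]$. For a subquotient $M$ of $V[\bc]$, the series $\fT_M(u)=\str_MT[\bc](u)$ depends only on the isomorphism class of $M$. These series are additive in exact sequences, commute with each other, and satisfy
\[
\fT_{M\otimes N}(u)=\fT_M(u)\fT_N(u),\qquad\fT_{M[z]}(u)=\fT_M(u+z).
\]
\end{lemma}
\begin{proof}
No nonzero element of $\Y$ acts by zero on all the modules $V[\bw]$. This is \cite[Proposition 1.7]{Naz20}, twisted by the automorphism which supertransposes $T(-u)$. So the first two claims may be checked in each $V[\bw]$. There $T[\bc](u)$ acts by
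\[
\prod_i\prod_j\Big(1+\frac{Q_{ij}}{u+c_i+w_j}\Big),
\]
where $Q_{ij}$ is $\cQ_V$ placed in the $i$-th factor of $V[\bc]$ and the $j$-th factor of $V[\bw]$. The two products can be interchanged, and exchanging the two legs of $\cQ_V$ amounts to conjugation by the parity operator of $V[\bw]$. Up to this conjugation, the operator is therefore the action of $T[\bw](u)$ in the module $V[\bc]$. The latter preserves submodules, and its supertrace over a subquotient depends only on the isomorphism class. This proves the first two claims. Additivity and the two formulas are now clear from the definition.

Let $M$ and $N$ be subquotients of $V[\bc]$ and $V[\bc']$. By \eqref{eq rtt},
\[
\mathcal R\,T[\bc](u)\,T[\bc'](v)=T[\bc'](v)\,T[\bc](u)\,\mathcal R,\qquad
\mathcal R=\overrightarrow{\prod_i}\,\overleftarrow{\prod_j}\,R_{ij}(u+c_i-v-c_j').
\]
Here $\mathcal R$ is the image of $T[\bc](u)$ in a tensor product of representations of the form $T(u)\mapsto R(u-z)$. Since $R(u)R(-u)$ is a scalar, $\mathcal R^{-1}$ is proportional to a similar image of $T[\bc'](v)$. By the first claim, $\mathcal R$ induces an invertible operator on $M\otimes N$. Taking the supertrace gives $[\fT_M(u),\fT_N(v)]=0$.
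\end{proof}

By \eqref{eq fusion} and Proposition \ref{prop skew}, the lemma applies to the modules of Theorem \ref{thm exact} and to their pullbacks through $\eta$. We write $\fT_{\la/\mu}$ for $\fT_{L(\la/\mu)}$ and $\fT^k$ for $\fT_{\Lambda_k}$. For a standard tableau $\Omega$ of shape $\la$, \eqref{eq fusion} gives
\begin{equation}\label{eq fused}
\fT_\la(u)=\str E_\Omega\,T[\bc(\Omega)](u),\qquad \fT^k(u)=\str\mathbb A_k\,T_1(u)T_2(u-1)\cdots T_k(u-k+1).
\end{equation}

\begin{rem}
In \cite[Section 5.2]{LM21}, $\fT_{\la/\mu}(u)$ is the supertrace of a universal R-matrix $\mathscr R(-u)$ over $L(\la/\mu)^\iota$, where the automorphism $\iota$ reverses the coproduct. The normalization there says that $\mathscr R(-u)$ acts on $V[c]^\iota$ by $T(u+c)$. The coproduct axiom, in the order $(\Delta^{\rm op}\otimes\mathrm{id})\mathscr R=\mathscr R_{13}\mathscr R_{23}$ compatible with the other axioms, then shows that it acts on $V[\bc]^\iota$ by $T[\bc](u)$. On a subquotient it acts by the induced operator. Hence the two definitions agree.
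\end{rem}

Let $\mathcal B\subset\Y[[u^{-1}]]$ be the commutative algebra generated by all $\fT_M(u)$. It is stable under shifts of $u$.

\begin{lemma}\label{lem regular}
If $\la_{m+1}\lle n$, then $\fT_\la(u)$ is not a zero divisor in $\mathcal B$.
\end{lemma}
\begin{proof}
Filter $\Y$ by $\deg t_{ij}^{(r)}=r$. The associated graded algebra $G$ is the free supercommutative algebra on the images $\bar t_{ij}^{(r)}$, see \cite[Corollary 1.9]{Naz20}. Set $\deg u^{-1}=-1$. All terms of a series $Z\in\mathcal B$ have degree at most $0$, so a nonzero $Z$ has a nonzero part $\bar Z\in G[[u^{-1}]]$ of top degree.

By \eqref{eq fused}, the part of $\fT_\la(u)$ of degree $0$ is $F=\str E_\Omega\bar T_1(u)\cdots\bar T_l(u)$. If the off-diagonal generators are set to zero, $F$ becomes the supercharacter of $L(\la)$ evaluated at the algebraically independent series $\bar t_{ii}(u)$. This is nonzero, because the parity of a weight vector in $V^{\otimes l}$ is determined by its weight. Hence the part $F_0$ of $F$ without odd generators is nonzero. Let $\bar Z_0$ be the part of $\bar Z$ with the fewest odd generators. As $G$ is free over the polynomial ring in its even generators, $F_0\bar Z_0\ne0$. Thus $F\bar Z\ne0$ and $\fT_\la(u)Z\ne0$.
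\end{proof}

So $\mathcal B$ embeds in its localization at the series $\fT_\Xi(u+z)$, $z\in\Z$. The ratios below are taken there.

\subsection{Rational form of quantum Berezinian}
Let $\tau$ be the shift operator, $\tau f(u)=f(u-1)\tau$, and let $q$ be a central variable. Let $a_{ij}$ and $a_{ij}'$ be the entries of $1-q\,T(u)\tau$ and of its inverse, with the same sign convention as for $T(u)$. The \emph{quantum Berezinian} is
\[
\fD(u,\tau;q)=\sum_{\sigma\in\fkS_m}\mathrm{sgn}(\sigma)\,a_{\sigma(1)1}\cdots a_{\sigma(m)m}\sum_{\sigma\in\fkS_n}\mathrm{sgn}(\sigma)\,a'_{m+1,m+\sigma(1)}\cdots a'_{m+n,m+\sigma(n)}.
\]
As in \cite{LM21}, we start from its expansion due to Molev and Ragoucy \cite[Theorem 2.13]{MR14},
\begin{equation}\label{eq MR}
\fD(u,\tau;q)=\sum_{k\gge0}(-q)^k\str\mathbb A_k\,T_1(u)\cdots T_k(u-k+1)\,\tau^k=\sum_{k\gge0}(-q)^k\,\fT^k(u)\,\tau^k.
\end{equation}

\begin{theorem}[{\cite[Theorem 5.12]{LM21}}]\label{thm ratio}
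We have
\begin{align*}
\fD(u,\tau;q)&=\Big(1+\sum_{i=1}^m(-q)^i\mathscr E_i(u)\tau^i\Big)\Big(1+\sum_{j=1}^nq^j\mathscr G_j(u)\tau^j\Big)^{-1}\\
&=\Big(1+\sum_{j=1}^nq^j\overline{\mathscr G}_j(u)\tau^j\Big)^{-1}\Big(1+\sum_{i=1}^m(-q)^i\overline{\mathscr E}_i(u)\tau^i\Big),
\end{align*}
where
\begin{align*}
\mathscr E_i(u)&=\frac{\fT_{\Xi^+/(1^{m-i})}(u+m-i)}{\fT_\Xi(u+m+1-i)},&
\mathscr G_j(u)&=\frac{\fT_{\Upsilon_j^+}(u+m+1-j)}{\fT_\Xi(u+m+1-j)},\\
\overline{\mathscr E}_i(u)&=\frac{\fT_{\Upsilon_i^-}(u-n)}{\fT_\Xi(u-n)},&
\overline{\mathscr G}_j(u)&=\frac{\fT_{\Xi^-/(n-j)}(u-n+1)}{\fT_\Xi(u-n)}.
\end{align*}
\end{theorem}
\begin{proof}
Throughout, $a$ runs from $0$ to $\min(k,n)$, and the right-hand sides of \eqref{eq first} and \eqref{eq second} are read as zero when $k>m$.

By Lemma \ref{lem rect} and Proposition \ref{prop skew}, the terms of the exact sequence of Theorem \ref{thm exact} are
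\[
C_a=L(\Upsilon_a^+)\otimes\Lambda_{k-a}[k-1-m],\qquad K\cong L(\Xi^+/(1^{m-k}))[-1].
\]
Taking transfer matrices at the point $u+m+1-k$, we get
\begin{equation}\label{eq first}
\sum_a(-1)^a\,\fT^{k-a}(u)\,\fT_{\Upsilon_a^+}(u+m+1-k)=\fT_{\Xi^+/(1^{m-k})}(u+m-k).
\end{equation}
Now pull the same sequence back through $\eta$. By \eqref{eq eta} and Proposition \ref{prop skew}, its terms become
\[
C_a^\eta\cong\Lambda_{k-a}[m-a]\otimes L(\Xi^-/(n-a))[m-n+1],\qquad K^\eta=L(\Upsilon_k^-)[m-n].
\]
Taking transfer matrices at the point $u-m$, we get
\begin{equation}\label{eq second}
\sum_a(-1)^a\,\fT_{\Xi^-/(n-a)}(u-n+1)\,\fT^{k-a}(u-a)=\fT_{\Upsilon_k^-}(u-n).
\end{equation}

The case $k=0$ shows that the formulas for all four coefficients give $1$ at index $0$. Divide \eqref{eq first} by $\fT_\Xi(u+m+1-k)$ and \eqref{eq second} by $\fT_\Xi(u-n)$. The result is
\[
\sum_a(-1)^a\,\fT^{k-a}(u)\,\mathscr G_a(u-k+a)=\mathscr E_k(u),\qquad
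\sum_a(-1)^a\,\overline{\mathscr G}_a(u)\,\fT^{k-a}(u-a)=\overline{\mathscr E}_k(u),
\]
again with zero on the right for $k>m$. By \eqref{eq MR}, the left-hand sides are the coefficients of $(-q)^k\tau^k$ in
\[
\fD(u,\tau;q)\sum_{j=0}^nq^j\mathscr G_j(u)\tau^j\qquad\text{and}\qquad\Big(\sum_{j=0}^nq^j\overline{\mathscr G}_j(u)\tau^j\Big)\fD(u,\tau;q).
\]
Both sums over $j$ have constant term $1$, so they are invertible as power series in $q$. The theorem follows.
\end{proof}

\begin{rem}
The numerators of the leading coefficients are shifts of $\fT_{\Xi^+}$ and $\fT_{\Xi^-}$, so by Lemma \ref{lem regular} the orders are exactly $m$ and $n$. In the arXiv version of \cite{LM21}, whose numbering we follow, $\overline{\mathscr G}_j$ is printed with $(m-j)$ in place of $(n-j)$. This is a misprint, since the diagram must have $mn+j$ boxes.
\end{rem}

\end{document}
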